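\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathsf R}
\newcommand{\PP}{\mathsf P}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\sym}{\mathfrak S}
\newcommand{\FZ}{\mathsf{FZ}}

\title{Twisted tautological classes in genus five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen, Tavakol and Yin introduced tautological groups of $M_g$ with coefficients in representations of $\Sp(2g)$, and calculated them for $g\leq 4$. We treat genus five. We determine all of these groups with five exceptions, each of which has dimension at most one. This determines the tautological ring of the $n$th fibered power of the universal genus five curve for $n\leq 20$, and it proves two nonvanishing statements predicted by those authors. Most of the new classes are invisible to the socle pairing, and we detect them on chains of elliptic curves and on nodal curves. We also show that for every $g\geq 6$ the Faber--Zagier relations are incomplete in the cohomology of some power of the universal curve.
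\end{abstract}

\maketitle

\section{Introduction}

Let $C_g^n$ be the $n$th fibered power of the universal curve over $M_g$. Petersen, Tavakol and Yin \cite{PTY} attach to each irreducible representation $V_\lambda$ of $\Sp(2g)$ a relative Chow motive $\mathbf V_\lambda$ over $M_g$, with tautological groups $R^r(M_g,\mathbf V_\lambda)$. They prove a decomposition
\begin{equation}\label{decomp}
R^r(C_g^n)\cong\bigoplus_i R^{r-m_i}(M_g,\mathbf V_{\lambda_i}),\qquad |\lambda_i|\leq n,\quad m_i\geq 0,
\end{equation}
whose index set depends only on representation theory. We will index these groups by cohomological degree, and write
\[ \R_g^k(\lambda)=R^r(M_g,\mathbf V_\lambda),\qquad k=2r-|\lambda|. \]
The cycle class map sends $\R^k_g(\lambda)$ to $H^k(M_g,V_\lambda)$. The socle pairing on $R^\bullet(C_g^n)$ is a direct sum of pairings between $\R_g^k(\lambda)$ and $\R_g^{2g-4-k}(\lambda)$.

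The main calculation of \cite{PTY} concerns all $\lambda$ when $g\leq 4$. In genus five it stops at $|\lambda|=7$. The reason is that all lower bounds come from the socle pairing, and at $|\lambda|=8$ there are two groups which that pairing cannot see. Petersen, Tavakol and Yin expected both to be nonzero. Our main theorem deals with all the remaining weights.

\begin{thm}\label{main}
Let $g=5$ and $|\lambda|\geq 8$.
\begin{enumerate}
\item The group $\R_5^k(\lambda)$ is one-dimensional, and injects into cohomology, in the following fourteen cases:
\[
\begin{array}{c|l}
k&\lambda\\ \hline
3& 3222,\ 33111\\
4& 2222,\ 3221,\ 3322,\ 3333,\ 43221\\
5& 3332,\ 4333,\ 44331,\ 53322\\
6& 4444,\ 54432,\ 63333
\end{array}
\]
\item The five groups $\R_5^7(55533)$, $\R_5^7(64443)$, $\R_5^8(65544)$, $\R_5^9(66555)$ and $\R_5^{10}(66666)$ have dimension at most one.
\item In all other cases $\R_5^k(\lambda)=0$.
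\end{enumerate}
\end{thm}

Thus the answer is complete in all degrees $k\leq 2g-4=6$. The two groups predicted in \cite{PTY} are $\R_5^4(2222)$ and $\R_5^4(3221)$. For $|\lambda|\leq 7$ the groups are calculated in \cite[\S10]{PTY}, where the socle pairing is found to be perfect (see Remark \ref{correction} for one entry). Together with \eqref{decomp} this gives the following.

\begin{cor}
If $n\leq 20$ or $r\leq 13$, then $R^r(C_5^n)$ is determined as a representation of $\sym_n$, and it injects into cohomology. The ring $R^\bullet(C_5^n)$ is Gorenstein exactly when $n\leq 7$. For $n=8$ the kernel of the socle pairing lies in $R^6(C_5^8)$, and it is the $84$-dimensional representation $\sigma_{44}\oplus\sigma_{431}$.
\end{cor}

We have not been able to decide the five groups in part (2). They are spanned by components of powers of the Gross--Schoen cycle, and they are all nonzero if the last one is.

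Our upper bounds come from the Faber--Zagier (FZ) relations. One might hope that these relations give the right answer in every genus. In cohomology this fails as soon as $g\geq 6$.

\begin{thm}\label{higher}
Let $g\geq 6$ and $n=12g-12$. There is a relation between tautological classes in $H^\bullet(C_g^n,\Q)$ which cannot be obtained from the FZ relations by linear combinations, multiplication by tautological classes, and pullback and pushforward along tautological maps.
\end{thm}

Let us compare with other recent work. Pixton \cite{Pi} disproved Faber's Gorenstein conjecture for $M_{25}$ by a computer search for a class vanishing on the boundary. He also reports unverified computations of the same kind for minimal cases with marked points. The compact type case is studied in \cite{CLS}. Relations outside Pixton's system have been found on spaces of stable curves: a cohomological one supported on the boundary of $\overline M_{2,14}$ in \cite{CKPPPS}, and one in the Chow ring for $g=10^{60}$ in \cite{OAI}. The Frobenius algebra of \S\ref{model} is the one used in \cite{OAI}, and Theorem \ref{higher} combines it with Harer's bound on the cohomological dimension of $M_g$. Evaluating products of the Johnson class on explicit cycles is a familiar idea; abelian cycles are used for this in \cite{CF,Li}, in genus large compared to the degree. Here the degree exceeds the genus.

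\subsection{How to read this paper}
Section \ref{prelim} fixes notation. Section \ref{fz} proves all upper bounds in Theorem \ref{main}, and reduces the lower bounds to four groups. Sections \ref{chains} and \ref{four} prepare the cycles that detect these groups, and Section \ref{five} carries out the detection. Section \ref{six} proves Theorem \ref{higher}. The proofs of the two theorems use no computer calculation.

\subsection{Conventions}
We work over $\mathbf C$, with rational coefficients. Partitions are written without commas. We write $H$ for the standard representation of $\Sp(2g)$ and $\omega\in\wedge^2H$ for the symplectic form, and we use the same symbol for a representation and its local system.

\section{Preliminaries}\label{prelim}

\subsection{The twisted commutative algebra}
By \cite[\S8]{PTY}, the sum $\bigoplus_\lambda\R_g^\bullet(\lambda)\otimes\sigma_{\lambda^T}$ is a twisted commutative algebra. It is the quotient of $\bigoplus_nR^\bullet(C_g^n)$, with the cross product, by the ideal generated by $1,\psi_1\in R^\bullet(C_g)$ and $\Delta_{12}$. Evaluating it on a vector space $W$ gives a commutative algebra
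\[ \bigoplus_\lambda \R_g^\bullet(\lambda)\otimes S_{\lambda^T}W. \]
We call $\lambda^T$ the \emph{type} of a summand and $|\lambda|$ its \emph{arity}. Types with first part greater than $g$ vanish. Evaluating instead on an odd vector space $L$ gives a supercommutative algebra $\bigoplus_\lambda\R^\bullet_g(\lambda)\otimes S_\lambda L$.

Write $[w_1\cdots w_n\psi^e]$ for the class of $\Delta_{1\ldots n}\psi_1^e\otimes w_1\otimes\cdots\otimes w_n$, and put $[\psi^e]=\kappa_{e-1}$. Then $[w]=[w\psi]=[ww']=0$. By \cite[\S9]{PTY}, the algebra in genus five is generated by the elements
\[ \kappa=\kappa_1,\qquad p=[y\psi^2],\qquad F=[y^2\psi],\qquad \gamma=[y^3],\qquad \delta=[y^4]\qquad(y\in W), \]
of degrees $2,3,2,1,2$.

\subsection{Pure classes}
Let $X$ be a smooth stack with a map to $A_g$. We call a class in $H^k(X,V_\lambda)$ \emph{pure} if it has the lowest possible weight $k+|\lambda|$. We use the following standard consequences of mixed Hodge theory \cite{De,Sa}. Pure classes extend to pure classes on any smooth partial compactification over $A_g$. A pure class which vanishes outside a normal crossing divisor is a sum of pushforwards of pure classes from the normalized components of the divisor.

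Tautological classes are pure, and they are closed under cup products and contractions of coefficients. They are generated in this way by the Gross--Schoen class $\gamma\in H^1(M_g,V_{111})$ \cite[\S12]{PTY}. For $g\geq 3$ the group $H^1(M_g,V_\lambda)$ vanishes unless $\lambda=111$, in which case it is spanned by $\gamma$ \cite{Jo,Hai}.

Let $\alpha\in H^1(M^{\ct}_{g,1},H)$ be the Abel--Jacobi class. We identify $V_{111}$ with $\wedge^3H/H\wedge\omega$, and normalize $\gamma$ to be the integral of $\alpha^3/6$ over the fibers. If an elliptic tail with symplectic form $\omega_E$ is attached to a curve of genus $g-1$, integrating over the two components gives
\begin{equation}\label{tail}
\gamma\longmapsto\gamma+\alpha\wedge\omega_E .
\end{equation}

\subsection{Frames and branching}
Let $L$ be a vector space of dimension at most $g$. A \emph{frame} is a linear map $H\to L$ which kills $\omega$. It induces maps $V_\lambda\to S_\lambda L$. A vector of $V_\lambda$ is therefore an $S_\lambda L$-valued polynomial function of degree $|\lambda|$ on frames, and this function determines the vector if $S_\lambda L\neq0$.

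If $V_\mu$ occurs in the restriction of $V_\lambda$ to $\Sp(2g-2)$, then
\begin{equation}\label{branch}
\lambda_i\geq\mu_i\geq\lambda_{i+2}.
\end{equation}
The multiplicity space is the $\SL_2$-module $\bigotimes_i\Sym^{x_i-y_i}$, where $x_1\geq y_1\geq x_2\geq\cdots$ lists $\lambda_1,\ldots,\lambda_g,\mu_1,\ldots,\mu_{g-1},0$ in decreasing order \cite{Le,WY}. For example,
\begin{equation}\label{63333}
V_{63333}^{\SL_2}=V_{6330}\oplus V_{5331}\oplus V_{4332}\oplus V_{3333}.
\end{equation}

\subsection{A Frobenius algebra}\label{model}
Choose a symplectic basis $e_i,f_i$ of $H$, and let $\Lambda$ be the span of the $e_i$. Let $B$ be the exterior algebra on $(\wedge^3\Lambda)^*$, with generators $\gamma^{ijk}$ alternating in their indices. Let $A$ be the free $B$-module on even elements $1,z$ and odd elements $\alpha^i,\alpha_i$, with the supercommutative product
\[ \alpha^i\alpha_i=z,\qquad \alpha^i\alpha^j=-\sum_k\gamma^{ijk}\alpha_k. \]
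All products of $z,\alpha^i,\alpha_i$ not determined by these formulas are zero. Let $\int$ denote the coefficient of $z$. The only nonzero triple products of odd generators are $\alpha^i\alpha^j\alpha^k=\gamma^{ijk}z$, so $A$ is associative, and it is a Frobenius algebra over $B$. We put
\[ \alpha=\sum_i(\alpha^ie_i+\alpha_if_i),\qquad \gamma=\sum_{i<j<k}\gamma^{ijk}e_i\wedge e_j\wedge e_k,\qquad\psi=(2g-2)z, \]
and we let $\Delta\in A\otimes_BA$ be dual to the pairing.

\section{Consequences of the FZ relations}\label{fz}

\subsection{The relations}
Define numbers $c_e$ and a power series $\Phi$ by
\begin{gather*}
\sum_{e\geq2}c_et^{e-1}=-\log\sum_{i\geq0}\frac{(6i)!}{(2i)!(3i)!}\Big(\frac t{576}\Big)^i=-\frac5{48}t-\cdots,\\
\Phi(y,\psi)=-\frac23(1+y)^{3/2}+\frac\psi4\log(1+y)+\sum_{e\geq2}c_e\psi^e(1+y)^{3(1-e)/2}.
\end{gather*}

\begin{thm}[\cite{PP,PPZ,Ja}]\label{fzthm}
Let $\FZ_{g,n,r}$ be the codimension $r$ part of
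\[ \exp\Big(\sum_{e\geq2}c_e\kappa_{e-1}\Big)\sum_P\prod_{S\in P}\Delta_S\cdot(\partial_y^{|S|}\Phi)(0,\psi_S), \]
where $P$ runs over the set partitions of $\{1,\ldots,n\}$. If $3r-n-g-1$ is even and nonnegative, then $\FZ_{g,n,r}=0$ in $R^r(C_g^n)$.
\end{thm}

Up to the factor $8^r$ this is the form recalled in \cite[\S9]{PTY}, where the variable in the two hypergeometric series should be divided by $72$, as in \cite{PP}.

For the rest of this section $g=5$, so $[\psi]=8$. We may single out one or two markings in $\FZ_{g,n,r}$, multiply by powers of their $\psi$-classes, and then duplicate or forget them. The results are as follows. For monomials $U,U'$ in vectors and $\psi$, put
\[ E=\exp[\Phi],\qquad S(U)=[U\,\partial_y\Phi],\qquad S(U,U')=[UU'\,\partial_y^2\Phi], \]
where brackets are extended linearly. A bracket arising from the term $y^n\psi^e$ of $\partial_y^j\Phi$ is given \emph{order} $2(n+j)+3e-3$, which is its contribution to the quantity $3r-n$ of Theorem \ref{fzthm}. Then the parts of order $6$ and $8$ vanish in each of
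\[ E,\qquad S(U)E,\qquad\big(S(U)S(U')+S(U,U')\big)E. \]
From $E$ we take the terms of degree $3$ in $y$ in order $6$, and those of degree $4$ in order $8$:
\begin{equation}\label{E}
[y^3\psi]=\tfrac5{96}\kappa\gamma,\qquad[y^4\psi]=\tfrac5{192}\kappa\delta+\tfrac18F^2+\tfrac5{48}p\gamma.
\end{equation}
From $S(U)E$ in order $6$ we take the terms of degree $5$, and for $U=u^2$ those of degree $2$:
\begin{gather}
3[Uy]\delta+2[Uy^2]\gamma=[U]\,(3[y^5]-2F\gamma),\label{A}\\
[u^2y^2\psi]=\tfrac5{16}[u^2y]p+\tfrac18[u^2\psi]F+\tfrac5{96}\kappa[u^2y^2].\label{B}
\end{gather}
From the third series in order $6$ we take the terms of degree $4$. Dropping the parts of $E$ of order $6$ and $8$, we get
\begin{multline}\label{C}
3[UU']\delta+6[Uy^2][U'y^2]+4[UU'y]\gamma+12\big([Uy][U'y^3]+[U'y][Uy^3]\big)-12[Uy][U'y]F\\
-2\big([U\psi][U'y]+[U'\psi][Uy]\big)\gamma+[U]\,T(U')+[U']\,T(U)=0,
\end{multline}
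where $T(U)=\frac32[U\psi]\delta+6[Uy^2]F+4[Uy\psi]\gamma-15[Uy^4]$.

\subsection{Products of generators}
We write $\langle F\gamma^2\rangle$ for the span of all products of one $F$ and two $\gamma$'s with arbitrary arguments, and similarly for other monomials.

\begin{lem}\label{rels}
\begin{enumerate}
\item The space $\langle\delta\gamma\rangle$ contains only the type $43$.
\item The space $\langle F\gamma^2\rangle$ contains only the types $44$ and $431$. Its part of type $44$ is $\langle\delta^2\rangle$.
\item $\langle F\delta\rangle=\langle\kappa\gamma^2\rangle$ and $\langle F^2\rangle=\langle\kappa\delta\rangle=\langle p\gamma\rangle$.
\item $\langle\kappa\gamma^3\rangle=\langle\kappa\delta^2\rangle=\langle p\gamma^2\rangle=\langle p^3\gamma\rangle=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical symbolic method. Take basis vectors $y,u,v$ of $W$, and identify $[y^iu^jv^k\psi^e]$ with $a_y^ia_u^ja_v^k$, using a new letter for each bracket in a product. The letter $f$ is reserved for $F$. Monomials are orthogonal for an invariant inner product, and the squared norm of a monomial is the reciprocal of the product of the multinomial coefficients of its brackets. Highest weight vectors are polynomials in the minors $(ab)=a_yb_u-a_ub_y$ and $(abf)$, and in the variables $a_y,b_y,f_y$, which we suppress. If a type occurs only once among the formal products in a relation, and the relation has nonzero inner product with the highest weight vector, then that type vanishes.

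Taking $U=\psi$ in \eqref{A} gives $F\gamma=\frac43[y^5]$, so the right side of \eqref{A} equals $\frac13[U][y^5]$. We find the following inner products, up to sign.
\[
\begin{array}{l|l|l|l|l}
\text{relation}&\text{product}&\text{type}&\text{vector}&\text{inner product}\\ \hline
\eqref{A},\ U=u^2&\delta\gamma&52&(ab)^2&3/3+2/6\\
\eqref{A},\ U=u\psi&F\delta&51&(af)&3/2\\
\eqref{A},\ U=u^3&[y^5]\gamma&53&(ab)^3&2/10+1/3\\
\eqref{C},\ U=u^2,\ U'=v^2&F\gamma^2&422&(abf)^2&12/9+4/3\\
\eqref{C},\ U=u^2,\ U'=vy&F\gamma^2&521&(abf)(ab)&12/9-2/6
\end{array}
\]
All five types therefore vanish. The first line is (1).

The possible types in $\langle F\gamma^2\rangle$ are $53,521,44,431,422$, each once. The third line gives $[u^3]F\gamma=0$. This monomial occurs in the highest weight vector $(ab)^2((af)+(bf))$, so the type $53$ vanishes here too. The vectors $(ab)^4$ and $(ab)^2(af)(bf)$ of type $44$ now give
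\[ [u^2y^2]^2=\tfrac16[u^4]\delta,\qquad[u^2y]^2F=-\tfrac23[u^2\psi][u^2y]\gamma. \]
So \eqref{C} with $U=U'=u^2$ becomes
\begin{equation}\label{r1}
[u^4]\delta=-[u^2\psi][u^2y]\gamma,
\end{equation}
which proves (2).

By the second line, $\langle F\delta\rangle$ has only the type $42$, and $[u^2y^2]F=\frac16[u^2\psi]\delta$. The space $\langle\kappa\gamma^2\rangle$ also has only this type. Using \eqref{E} and $[u^2y^4]=0$, relation \eqref{C} with $U=u^2$, $U'=\psi$ gives
\begin{equation}\label{r2}
\kappa[u^2y]\gamma=-48[u^2\psi]\delta,\qquad\text{and hence}\qquad T(u^2)=-\tfrac{15}2[u^2\psi]\delta.
\end{equation}
The components of types $31$ and $22$ of \eqref{B} show that $\langle p\gamma\rangle$ and $\langle F^2\rangle$ have only the type $4$. Relation \eqref{C} with $U=U'=\psi$ reads $27\kappa\delta+102F^2+68p\gamma=240[y^4\psi]$. Combining this with \eqref{E}, and with \eqref{B} for $u=y$, we get
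\begin{equation}\label{r3}
\kappa\delta=-8p\gamma,\qquad F^2=-\tfrac{41}{192}\kappa\delta.
\end{equation}
This proves (3).

Since $p\gamma$ is symmetric in its four arguments, $p\gamma^2$ and $p^3\gamma$ are symmetric in seven and six arguments, so they vanish. By \eqref{r1}, \eqref{r2} and \eqref{r3},
\[ \kappa[u^4]\delta=48[u^2\psi]^2\delta=-\tfrac{41}4\kappa[u^4]\delta, \]
so $\langle\kappa\delta^2\rangle=0$.

Finally, $\langle\kappa\gamma^3\rangle=\langle F\delta\gamma\rangle$ has possible types $522$ and $441$. The first is excluded by (1) and Pieri's rule. For the second take $U=u^2$, $U'=u^2v$ in \eqref{C}. Products of two brackets do not contain the type $441$, and by \eqref{r2} the other terms add up to
\[ -12[u^2y][u^2vy]F-2[u^2\psi][u^2vy]\gamma-\tfrac52[u^2v][u^2\psi]\delta. \]
The highest weight vector is $(abf)(af)(ab)^2$, where $a$ is the letter of $\delta$. The inner product is $\pm(12/18-2/12+5/6)\neq0$.
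\end{proof}

\begin{prop}\label{upper}
All the upper bounds in Theorem \ref{main} hold. If the four groups
\[ \R_5^5(3332),\qquad\R_5^6(4444),\qquad\R_5^6(54432),\qquad\R_5^6(63333) \]
have nonzero image in cohomology, then so do all fourteen groups in part (1).
\end{prop}

\begin{proof}
By Lemma \ref{rels}(2) and (3), it is enough to consider monomials with at most one factor $F$ or $\delta$. Looijenga's vanishing $R^r(C_5^n)=0$ for $r>n+3$ \cite{Lo} allows at most three factors $\kappa$ or $p$. Lemma \ref{rels} also gives $\langle p\gamma\delta\rangle=\langle\kappa F\gamma^2\rangle=\langle\kappa\delta^2\rangle=0$ and $\langle\kappa\delta\gamma\rangle=\langle p\gamma^2\rangle=0$. With part (4), this shows that a nonzero monomial containing $\kappa$ or $p$ has arity at most $7$. So we need only study $\langle\gamma^j\rangle$, $\langle\delta\gamma^j\rangle$ and $\langle F\gamma^j\rangle$.

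We now evaluate on an odd space $L$ of dimension $5$, and work with $L^*$. Up to determinants the generators are odd elements $\gamma_{ij}\in\wedge^2L^*$ and even elements $\delta_i\in L^*$, $F_{ijk}\in\wedge^3L^*$. In a product of $m$ generators, a highest weight $\nu$ for $L^*$ corresponds to $\lambda=(m-\nu_5,\ldots,m-\nu_1)$.

\emph{Powers of $\gamma$.} The representation $\wedge^\bullet(\wedge^2L^*)$ is multiplicity free. Its highest weight vectors are the products of the $\gamma_{ij}$ over the order ideals in the poset of pairs $i<j$. In arity at least $8$ these give exactly the entries of Theorem \ref{main}(1) and (2) with $|\lambda|=3k$. Every order ideal with at most six elements is contained in one with six.

\emph{Multiples of $\delta$.} Lemma \ref{rels}(1) says that
\begin{equation}\label{cyc}
\delta_i\gamma_{jk}+\delta_j\gamma_{ki}+\delta_k\gamma_{ij}=0.
\end{equation}
Let $M^j$ be the quotient of $L^*\otimes\wedge^j(\wedge^2L^*)$ by these relations. We claim that $M^j$ is irreducible with highest weight vector $\delta_1\gamma_{12}\cdots\gamma_{1,j+1}$ for $j\leq4$, and that $M^5=0$.

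By induction every constituent of $M^j$ has $\nu_1\geq j$. The part of $M^j$ with first weight coordinate $j+1$ is not affected by the relations, and it yields the stated constituent. By \eqref{cyc}, the part with first coordinate $j$ is spanned by the products of some $\delta_i$, $i>1$, with $j$ of the $\gamma_{1l}$. So its dimension is at most $4\binom4j$. The constituent $(j+1,1^j)$ already accounts for this dimension, which proves the claim. In arity at least $8$ we obtain $\lambda=3322,4333,4444$, and the highest weight vectors of the first two divide that of the third.

\emph{Multiples of $F$.} Let $F^{ij}$ be the dual of $F_{ijk}$, and put $Q_{kl}=\sum\gamma_{ki}F^{ij}\gamma_{jl}$. By Lemma \ref{rels}(2), the space $\langle F\gamma^2\rangle$ has only the weights $\nu=31111$ and $3211$, that is $\lambda=2222$ and $3221$, and $Q_{kl}$ is a nonzero multiple of $\delta_k\delta_l$. The weights $\nu=322$, $2221$, $22111$ vanish. In particular $F_{123}$ times any two of $\gamma_{12},\gamma_{13},\gamma_{23}$ is zero.

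By Pieri's rule the formal product $F\gamma^3$ has the weights $4221$, $333$, $3321$, $3222$, $42111$ once each, and $32111$ twice. We eliminate all but $42111$.
\begin{itemize}
\item A highest weight vector always contains a monomial with the factor $F_{123}$. For $4221$, $333$ and $3321$, every such monomial contains two of $\gamma_{12},\gamma_{13},\gamma_{23}$. So these weights vanish.
\item For $3222$, restrict all indices to $\{1,2,3,4\}$, and let $\tilde F^k$, $\tilde\gamma^{ij}$ be the duals in four variables. The highest weight vector is $\sum\gamma_{1i}\tilde\gamma^{ij}\gamma_{jk}\tilde F^k$, which contains $F_{234}\gamma_{12}\gamma_{13}\gamma_{14}$. It vanishes because the elements $\sum\tilde\gamma^{ij}\gamma_{jk}\tilde F^k$ lie in the summand $2221$.
\item For $32111$, two independent highest weight vectors are $(\sum F^{ij}\gamma_{ij})\gamma_{12}\gamma_{13}$ and $Q_{11}\gamma_{23}+Q_{12}\gamma_{31}+Q_{13}\gamma_{12}$. The first is a multiple of the vector of weight $22111$, and the second vanishes by \eqref{cyc}.
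\end{itemize}
So $\langle F\gamma^3\rangle=\langle\delta^2\gamma\rangle$ is generated by $Q_{11}\gamma_{12}$, which gives $\lambda=3332$.

It follows that $\langle F\gamma^4\rangle=\langle\delta^2\gamma^2\rangle$ is a quotient of $L^*\otimes M^2$. Its possible weights are $411$, $321$, $3111$, and each occurs once in the formal product $\delta^2\gamma^2$. The first vanishes since $Q_{11}\gamma_{12}\gamma_{13}$ is divisible by $F_{123}\gamma_{12}\gamma_{13}$. The highest weight vectors of the other two are $\delta_1$ times those of weights $221$ and $2111$ in $\delta\gamma^2$, which are zero. This completes the upper bounds.

Finally, suppose $Q_{11}\gamma_{12}\neq0$. Then $Q_{11}\neq0$, and some monomial $F^{ij}\gamma_{1i}\gamma_{12}$ with $i,j\geq3$ is nonzero. The weight of this monomial is a permutation of $32110$, so it lies in the summand $\nu=3211$. Hence both summands of $\langle F\gamma^2\rangle$ are nonzero. These divisibility arguments apply equally in cohomology.
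\end{proof}

\section{Chains of elliptic curves}\label{chains}

Fix elliptic curves $E_1,\ldots,E_g$. They give a splitting $H=H_1\oplus\cdots\oplus H_g$, with $\omega=\sum\omega_i$. Glue the curves in a chain, and let the difference of the two nodes on each inner curve vary. This is a complete family
\[ K=E_2\times\cdots\times E_{g-1}\longrightarrow M_g^{\ct} \]
with constant Jacobian. When the two nodes on $E_i$ collide, $E_i$ becomes a tail attached to a rational component. As in \eqref{tail} we have, up to sign,
\begin{equation}\label{gammachain}
\gamma|_K=\sum_{i=2}^{g-1}\alpha_{E_i}\wedge(\omega_1+\cdots+\omega_{i-1}),
\end{equation}
where $\alpha_{E_i}\in H^1(E_i)\otimes H_i$ is the identity.

A \emph{face} of $K$ is obtained by setting some coordinates equal to zero. Each branch of the boundary which meets $K$ either cuts out a face transversally or contains $K$. In the second case its normal class is a combination of faces. The same holds with $K$ replaced by a face. Consequently, the integral over $K$ of a class pushed forward from a boundary stratum is a combination of integrals over faces, and each face is a product of cycles in the factors of the stratum.

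For a representation $V$, let $V^\circ$ be the subspace fixed by $\prod_i\Sp(H_i)$. It carries an action of $\sym_g$. For $x\in H^{2g-4}(M_g^{\ct},V)$ put
\[ x(12\ldots g)=\int_Kx. \]
This lies in $V^\circ$, by varying the $E_i$, and reordering the chain corresponds to the action of $\sym_g$. We call a vector \emph{negligible} if it is a sum of vectors of $V^\circ$ each fixed by some $\Sp(H_i\oplus H_j)$. We write $\equiv$ for equality modulo negligible vectors. If a cycle is the limit of cycles in which $E_i\cup E_j$ is replaced by a fixed smooth curve $X$ of genus two, then integrals over it are negligible, by varying $X$.

\begin{lem}\label{three}
Suppose that every constituent $V_\mu$ of a representation $V$ of $\Sp(6)$ has $\mu_1\geq3$. Let $x\in H^2(M_{3,m}^{\ct},V)$ be pure, with $m\leq2$. Then the integral of $x$ over any complete curve lying over $E_1\times E_2\times E_3$ is negligible.
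\end{lem}

\begin{proof}
The hypothesis gives $H^1(M_3,V\otimes H)=0$ and $H^0(M_3,V\otimes H^{\otimes2})=0$. So $H^2(C_3^m,V)=H^2(M_3,V)$, and $x$ is the sum of a class pulled back from $M_3^{\ct}$ and of boundary divisors multiplied by flat sections. Such a section is fixed by a copy of $\Sp(4)$, so it contributes a negligible vector.

We may thus assume $m=0$. The fiber over $E_1\times E_2\times E_3$ then consists of three chains. Let $x_i$ be the integral over the one with $E_i$ in the middle. Moving a tail over a curve $X$ which degenerates to $E_i\cup E_j$ shows that $x_i+x_j\equiv0$. Hence every $x_i\equiv0$.
\end{proof}

\begin{lem}\label{alt}
For $x\in H^4(M_4^{\ct},V)$, the vector $x(1234)$ is alternating under $\sym_4$ modulo negligible vectors.
\end{lem}

\begin{proof}
Replacing $E_1\cup E_2$ by $X$ gives $x(1234)+x(2134)\equiv0$, and clearly $x(1234)=x(4321)$. So a dihedral subgroup of order $8$ acts on $x(1234)$ by the sign character, and only the representations $\sigma_{1111}$ and $\sigma_{22}$ can occur.

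Let $s_i$ be the integral over the family in which three tails move on $E_i$. Moving two tails on $X$ gives
\[ s_1+s_2+x(3124)+x(4123)\equiv0. \]
The $s_i$ span a quotient of $\sigma_4\oplus\sigma_{31}$, so $x(3124)+x(4123)\equiv0$. The transposition of the two ends and the dihedral subgroup generate $\sym_4$.
\end{proof}

The next lemma is what allows us to ignore possible nontautological classes of degree three.

\begin{lem}\label{degthree}
Suppose that $\nu=4443$, or that $\nu$ differs by one box from one of $6330$, $5331$, $4332$, $3333$. Let $x\in H^3(M_4^{\ct},V_\nu)$. For every loop $\xi$ in $E_2$, the integral of $x$ over $\xi\times E_3\subset K$ is fixed by $\Sp(H_3\oplus H_4)$.
\end{lem}

\begin{proof}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. Let $X$ be a genus two curve with homology $H_i\oplus H_j$, and $\xi$ a loop in $X$. We define two vectors by integrating $x$ over families in which $E_k$ is attached at a point running along $\xi$.
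\begin{itemize}
\item For $f_{kl}(\xi)$, the curve $E_l$ is attached at an arbitrary point of $E_k$.
\item For $d_{kl}(\xi)$, the curve $E_l$ is attached at an arbitrary point of $X$.
\end{itemize}
Both are linear in $\xi$ and equivariant for $\Sp(H_i\oplus H_j)\times\Sp(H_k)\times\Sp(H_l)$. The integral in the statement is $\pm f_{34}(\xi)$, and $f_{34}+f_{43}$ is fixed by $\Sp(H_3\oplus H_4)$. So it suffices to show that
\[ f=f_{34}(\xi)-f_{43}(\xi) \]
vanishes. By equivariance we may fix a nonzero $\xi\in H_1$.

\emph{Step 1: a differential equation.} Degenerating $X$ to $E_1\cup E_2$ gives $d_{34}=-f_{24}+h_{32}$. Here $h_{ij}$ is the integral over the family of three tails on $E_1$ whose positions satisfy $t_i-t_j\in\xi$. This cycle is Poincar\'e dual to the pullback of a class in $H^1(E_1)$ along $t_i-t_j$. Hence $h_{ij}=-h_{ji}$ and $h_{23}+h_{34}+h_{42}=0$. With $D=d+f$ we obtain
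\[ D_{34}=-D_{24},\qquad \operatorname{Alt}D_{34}=2\operatorname{Alt}f_{34}, \]
and the analogous identities with $2,3,4$ permuted. Here $\operatorname{Alt}$ is antisymmetrization over $\{2,3,4\}$.

For $c\in H_2\oplus H_3\oplus H_4$ let $N_c=\xi c\in\Sym^2H=\mathfrak{sp}(8)$. All our vectors are killed by $\xi^2$, so the $N_c$ commute on them. By equivariance, $f_{34}$ and $d_{34}$ are killed by $N_c$ for $c\in H_2$. Since $D_{34}=-D_{24}$, the vector $D_{34}$ is also killed by $N_c$ for $c\in H_3$. So for $c\in H_3$ and $c'\in H_4$, the operator $N_cN_{c'}$ kills every $D_{kl}$, and every $f_{kl}$ with $\{k,l\}\neq\{3,4\}$. Therefore
\begin{equation}\label{mixed}
N_cN_{c'}f=0\qquad(c\in H_3,\ c'\in H_4).
\end{equation}

\emph{Step 2: most weights.} Suppose $f\neq0$. Take $m$ maximal such that $N_c^mf\neq0$ for some $c$ in $H_3$ or in $H_4$, say in $H_3$. By \eqref{mixed}, this vector is killed by the nilradical of the stabilizer of the line $\Q\xi$. Hence $m=\nu_1-1$, and the vector lies in a copy of the representation $V_{\nu_2\nu_3\nu_4}$ of $\Sp(6)$. It has weight $m$ for $\Sp(H_3)$ and is fixed by $\Sp(H_2)\times\Sp(H_4)$. Thus $\nu_2\geq\nu_1-1$. If equality holds, then $V_{\nu_3\nu_4}$ has an $\SL_2\times\SL_2$-invariant vector, so $\nu_3=\nu_4$. The only weights of the lemma that pass these tests are
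\[ 4443,\quad4432,\quad4333,\quad3332,\quad4322. \]

\emph{Step 3: the remaining weights.} Regard $f$ as a function on frames with $\dim L=4$. By the first fundamental theorem of invariant theory, it is a polynomial in the images of $\xi$, $\omega_3$, $\omega_4$, and it is linear in $\xi$. These images are a general vector and two general decomposable bivectors. Put $s=\omega_3\wedge\omega_4$.

The polynomial functions of two decomposable bivectors form the representation $\bigoplus_{a,b}S_{aa}\otimes S_{bb}$. By the Littlewood--Richardson rule, a constituent $S_\mu$ satisfies $\mu_1+\mu_4=\mu_2+\mu_3$. It consists of functions divisible by $s^{\mu_4}$, since $s$ is the determinant of four vectors. In our case $\mu$ is $\nu$ with one box removed. It follows that $s^2$ divides $f$ for the first four weights, and that $s$ divides $f$ for $4322$.

The operators $N_c$ act by the translations $\omega_3\mapsto\omega_3+\xi\wedge c$ and $\omega_4\mapsto\omega_4+\xi\wedge c'$. On a general orbit we have $s=s_1(c)+s_2(c')$, with $s_1,s_2$ nonconstant affine functions. By \eqref{mixed}, $f=f_1(c)+f_2(c')$. The hyperplane $s=0$ projects onto both factors. If $s^2$ divides $f$, then $f_1$ and $f_2$ have zero derivative, so $f=0$.

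If only $s$ divides $f$, then $f_1$ is a polynomial in $s_1$. In that case $N_c^3f$ is divisible by $(\xi\wedge c\wedge\omega_4)^3$, which has degree $12$. For $\nu=4322$ the function $N_c^3f$ has degree $11$, so it vanishes. This contradicts $m=3$.
\end{proof}

\section{A functional in genus four}\label{four}

Let $\PP$ be the subalgebra of pure classes in $\bigoplus_\mu H^\bullet(M_4,V_\mu)\otimes V_\mu^*$, with the product described in \cite[\S12]{PTY}. The tautological subalgebra is generated by the components $\gamma_\beta$ of $\gamma$, for $\beta\in V_{111}^*$. Let $A$ and $B$ be the algebras of \S\ref{model} for $g=4$. Then $B$ has four generators, which we also denote by $\gamma_1,\ldots,\gamma_4$, where $\gamma^{ijk}=\sum_l\epsilon^{ijkl}\gamma_l$.

\begin{prop}\label{rho}
There is a graded linear map $\rho\colon\PP\to B$ with $\rho(1)=1$ and
\[ \rho(x\gamma_\beta)=\rho(x)\cdot\beta|_{\wedge^3\Lambda}. \]
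In degrees $0,1,2,3,4$ it vanishes on all summands except those with $\mu=0$, $111$, $2211$, $3222$, $3333$, respectively.
\end{prop}

\begin{proof}
For a pure class $x\in H^4(M_4^{\ct},V_{3333})$, let $\tau(x)$ be the alternating part of $x(1234)$. A vector of $V^\circ$ fixed by $\Sp(H_i\oplus H_j)$ is fixed by a transposition, so negligible vectors have no alternating part.

First, $\tau$ kills classes pushed forward from the boundary. For the divisor of genera $(1,3)$ this follows from Lemma \ref{three} and \eqref{branch}. For the divisor of genera $(2,2)$, each relevant face is a point in one of the two factors, so the integral is fixed by $\Sp(4)$. Thus $\tau$ is defined on pure classes on $M_4$.

Second, $\tau(\gamma^4)\neq0$. Take frames with $\dim L=4$, and put $s_{ij}=\omega_i\wedge\omega_j$. Then $s_{12}=s_{34}$, $s_{13}=s_{24}$ and $s_{14}=s_{23}$, and these three functions satisfy only the relation that their sum is zero. By \eqref{gammachain}, $\gamma^4(1234)$ is a nonzero multiple of the determinant of $H_2\wedge\omega_1$ and $H_3\wedge\omega_4$ in $\wedge^3L$. Under the identification $\wedge^2(\wedge^3L)\cong\wedge^2L$, these two planes give $\pm s_{12}\omega_1$ and $\pm s_{34}\omega_4$. So the determinant is $\pm s_{12}^2s_{14}$. Its alternating part is a nonzero multiple of the Vandermonde determinant in $s_{12},s_{13},s_{14}$.

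Third, we have
\[ V_{3333}\otimes V_{111}=V_{4443}\oplus V_{4432}\oplus V_{4322}\oplus V_{3222}. \]
Let $x$ be a pure class of degree $3$ with values in one of the first three summands, extended to $M_4^{\ct}$. On a loop $\xi$ in $E_2$, the class $\gamma$ takes the value $\pm\xi\wedge(\omega_3+\omega_4)$, which is fixed by $\Sp(H_3\oplus H_4)$. By Lemma \ref{degthree} and its mirror image, $(x\gamma)(1234)$ is negligible. So $\tau(x\gamma)=0$.

Compose $\tau$ with a linear form that is nonzero on $\tau(\gamma^4)$, and tensor with evaluation at the highest weight vector $(\wedge^4\Lambda)^{\otimes3}$. This gives a linear form $\tau'$ on $\PP^4$ which is semi-invariant under the stabilizer of $\Lambda$. We claim that $\tau'(x\gamma_\beta)=0$ for all $x\in\PP^3$ if $\beta$ vanishes on $\wedge^3\Lambda$. By the previous paragraph only the summand $\mu=3222$ matters. There the claim holds because the highest weight vector of $V_{3333}\subset V_{3222}\otimes V_{111}$ lies in $V_{3222}\otimes\wedge^3\Lambda$.

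So for each $x\in\PP$, the linear form $w\mapsto\tau'(xw)$ on polynomials in the $\gamma_\beta$ factors through $B$. By Poincar\'e duality in $B$ it is given by an element $\rho(x)$. We have $\rho(1)\neq0$, and we rescale to get $\rho(1)=1$. The last assertion holds because $\rho$ is equivariant for the stabilizer of $\Lambda$, and $B^k$ is dual to the irreducible representation $\wedge^k(\wedge^3\Lambda)$ of $\GL(\Lambda)$.
\end{proof}

The pure cohomology of $C_4$, with all coefficient systems, is the free $\PP$-module on $1$, $\psi$ and the components of $\alpha$. Its structure constants are tautological. Those of positive degree other than $\gamma$ are killed by $\rho$, by the last assertion of the proposition. So $\rho$ extends to maps
\[ \rho\colon H^\bullet(C_4^m,V)^{\mathrm{pure}}\longrightarrow A^{\otimes_Bm}\otimes V. \]
These satisfy $\rho(xw)=\rho(x)\rho(w)$ whenever $w$ is tautological, and they send $\alpha,\gamma,\psi,\Delta$ to the elements with the same names.

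\begin{rem}\label{correction}
The proposition shows that $\R_4^3(3222)$ and $\R_4^4(3333)$ are nonzero. Both are absent from the genus four list in the arXiv version of \cite{PTY}. The relations used there to kill $\Delta_{123}\Delta_{456}\Delta_{789}$ are symmetric in five markings, so they do not reach the summand $\sigma_{441}$. Also, Lemma \ref{rels}(1) shows that the entry $22111$ should be removed from the genus five table there. Our proofs of Theorems \ref{main} and \ref{higher} use neither list.
\end{rem}

\section{Nonvanishing in genus five}\label{five}

It remains to show that the four groups of Proposition \ref{upper} are nonzero in cohomology. We write $\gamma^{(5)}$ for the Gross--Schoen class in genus five.

\subsection{An elliptic tail: the weight $3332$}
Let $\tr$ be contraction with the symplectic form, so that $\tr(\omega\wedge Z)=\omega\wedge\tr Z+(5-j)Z$ for $Z\in\wedge^jH$. Represent $\gamma^{(5)}$ by a traceless tensor, and let $\delta'\in H^2(M_5,V_{1111})$ be the image of $\tr(\gamma^{(5)}\wedge\gamma^{(5)})$. This is a tautological class.

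We record a formula that will be used twice. Suppose that $\gamma^{(5)}$ is given modulo $\omega$ by $\hat\gamma=\gamma+u\wedge\omega_E$, where $\gamma$ has values in $\wedge^3\Lambda$ and $u$ has values in the genus four part of $H$. The traceless representative is $\hat\gamma-\frac14u\wedge\omega$. Modulo $\omega$ we get
\begin{equation}\label{delta}
\delta'=\tr(\hat\gamma^2)-\tfrac12\hat\gamma u=\tfrac32\hat\gamma u-2u^2\omega_E+2\tr(\gamma u)\,\omega_E.
\end{equation}

Attach a fixed elliptic tail to the universal curve $C_4$. A pure class on $M_5^{\ct}$ which vanishes on $M_5$ restricts to $\psi$ times a pure class on $C_4$. Its image under $\rho$ is then a multiple of $z$.

Consider $\delta'^2\gamma^{(5)}$. Evaluate it on the frame which sends $e_1,\ldots,e_4$ to a basis of $L$ and kills the other six basis vectors. The result has values in $(\wedge^4L)^{\otimes2}\otimes\wedge^3L=S_{3332}L$. By \eqref{tail} and \eqref{delta} with $u=\alpha$, its components under $\rho$ are nonzero multiples of
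\[ \Big(\sum_l\gamma_l\alpha^l\Big)^2\gamma_m=\pm6\,\gamma_1\gamma_2\gamma_3\gamma_4\,\alpha_m. \]
These are not multiples of $z$. So $\R_5^5(3332)$ is nonzero in cohomology.

\subsection{A nonseparating node: the weights $4444$ and $54432$}
Let $V$ be $V_{4444}$ or $V_{54432}$. Let $x\in H^6(M_5,V)$ be the corresponding component of $\delta'(\gamma^{(5)})^4$ or of $(\gamma^{(5)})^6$. Suppose that $x=0$.

Let $N\to M_{4,2}$ be the circle bundle of smoothing directions of the curve obtained by gluing the two markings. It maps to $M_5$. Let $T$ be the monodromy along the fiber. There is an exact sequence of mixed Hodge structures \cite{Sa}
\[ H^4(M_{4,2},V_T)(-1)\longrightarrow H^6(M_{4,2},V^T)\longrightarrow H^6(N,V). \]
The local system $V'=V^{\SL_2}$ is both the top weight quotient of the invariants $V^T$ and the bottom weight subsystem of the coinvariants $V_T$.

The class $\gamma^{(5)}|_N$ comes from $H^1(M_{4,2},V_{111}^T)$, because $(V_{111})_T$ has no trivial constituent. Its image in the top weight quotient is
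\[ \hat\gamma=\gamma+u\wedge\omega_E,\qquad u=\tfrac12(\alpha+\alpha'), \]
where $\alpha,\alpha'$ belong to the two markings and $\omega_E$ to the handle. Indeed, the image is a combination of $\gamma$, $\alpha\wedge\omega_E$ and $\alpha'\wedge\omega_E$ which is symmetric in the markings, and it agrees with \eqref{tail} when they collide.

The maps $V^T\to V'$ are compatible with tensor products. So $x|_N$ lifts to a class whose image $x'\in H^6(M_{4,2},V')$ is obtained by substituting $\hat\gamma$ for $\gamma^{(5)}$. The class $x'$ is pure. By exactness and strictness of weights,
\[ x'=G\cdot y\qquad\text{for some pure }y\in H^4(M_{4,2},V'), \]
where $G\in H^2(M_{4,2},\operatorname{End}V')$ is induced by the connecting map.

The class $G$ is tautological. To see this, note that the monodromy on $N$ factors through a central extension of $\Sp(8,\Z)\ltimes\Z^8$ by $T$, which splits over $\Sp(8,\Z)$. So $G$ is pulled back from this semidirect product and vanishes on $\Sp(8,\Z)$. Since $H^1(\Sp(8,\Z),-)$ vanishes on algebraic representations \cite{Ra}, $G$ is a quadratic expression in $\alpha-\alpha'$ with constant coefficients.

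Now extend $y$ to a pure class on $C_4^2$. Then $x'=Gy+\Delta t$ on $C_4^2$, for some pure class $t$. We claim that $\rho(y)=0$. By \eqref{branch}, every constituent $V_\mu$ of $V'$ has $\mu_1+\mu_2\geq7$. So the K\"unneth component of $y$ of degree $4-j$ on $M_4$ involves only weights whose first two parts add up to at least $7-j$. For the five weights in Proposition \ref{rho} this sum is at most $6-j$. This proves the claim, and we conclude that $\rho(x')$ is a multiple of $\Delta$.

For $\xi,\eta\in\Lambda$ there is a $B$-algebra homomorphism
\[ A\otimes_BA\longrightarrow B\otimes\wedge[t_1,t_2],\qquad\alpha\mapsto t_1\xi,\quad\alpha'\mapsto t_2\eta,\quad z,z'\mapsto0. \]
It kills $\Delta$, so it must kill $\rho(x')$. Write $\omega_E=a\wedge b$. In each of the two cases we give a frame on which the image is nonzero. Basis vectors that are not mentioned are sent to zero.

For $54432$, let $L$ have basis $\ell_1,\ldots,\ell_5$. Take $\xi=e_2$, $\eta=e_3$ and
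\[ e_i\mapsto\ell_i\ \ (i\leq4),\qquad a\mapsto\ell_1,\qquad b\mapsto\ell_5,\qquad f_1\mapsto-\ell_5. \]
Then $\hat\gamma^6$ is sent to a nonzero multiple of $\gamma_1\gamma_2\gamma_3\gamma_4t_1t_2$ times
\[ \ell_{123}\wedge\ell_{124}\wedge\ell_{134}\wedge\ell_{234}\wedge\ell_{125}\wedge\ell_{135}\in\wedge^6(\wedge^3L). \]
This is the highest weight vector of weight $54432$.

For $4444$, let $L$ have basis $\ell_1,\ldots,\ell_4$. Take $\xi=e_1$, $\eta=e_2$ and
\[ e_i\mapsto\ell_i\ \ (i\leq4),\qquad a\mapsto\ell_3,\qquad b\mapsto\ell_4,\qquad f_3\mapsto-\ell_4. \]
In \eqref{delta} the last term is sent to zero, and the first is killed by the product of the four components of $\hat\gamma$. The middle term gives a nonzero multiple of $\gamma_1\gamma_2\gamma_3\gamma_4t_1t_2$.

In both cases we have a contradiction, so $x\neq0$.

\subsection{A chain of five elliptic curves: the weight $63333$}
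Let $V=V_{63333}$. We first determine the possible integrals of boundary classes. We then construct a linear map which kills all of them but not the integral of $(\gamma^{(5)})^6$.

\begin{lem}\label{bdry}
Let $x\in H^6(M_5^{\ct},V)$ be a pure class which vanishes on $M_5$. Modulo negligible vectors, $x(12345)$ is a sum of vectors each of which is alternating under one of the five subgroups $\sym_4\subset\sym_5$.
\end{lem}

\begin{proof}
By \eqref{branch}, the restriction of $V$ to $\Sp(6)$ satisfies the hypothesis of Lemma \ref{three}. We may assume that $x$ is pushed forward from one boundary divisor.

On the divisor of genera $(2,3)$, each relevant face is either a point in the genus two factor or a curve in the genus three factor. The integral is negligible in both cases.

On the divisor of genera $(1,4)$, we must integrate a pure class in $H^4(M_{4,1}^{\ct},V^{\SL_2})$ over a chain of four elliptic curves with the marking placed at a node. This class has the form
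\[ x_4+\alpha\cdot x_3+\psi\cdot x_2+(\text{boundary classes}), \]
where $x_j$ has degree $j$ and is pulled back from $M_4^{\ct}$. A boundary class is integrated over one-dimensional faces. Such a face is either a curve in a genus three factor, or a point in a factor of genus at least two, so the contribution is negligible. The class $\psi$ vanishes on our family, because the marking lies on a three-pointed rational component. By \eqref{63333}, Lemma \ref{degthree} applies to $x_3$. Since $\alpha$ takes values in $H_i$ on loops in $E_i$, the contribution of $\alpha\cdot x_3$ is negligible. Finally, Lemma \ref{alt} applies to $x_4$.
\end{proof}

Let $Z$ be the four-dimensional space spanned by vectors $a_1,\ldots,a_5$ with $\sum a_i=0$, and let $L=\Q\ell_0\oplus Z$. For a symmetric $5\times5$ matrix $c$ put $c_i=\sum_jc_{ij}a_j$. Sending a symplectic basis of $H_i$ to $(a_i,\ell_0+c_i)$ defines a frame. For $v\in V^\circ$, let $\theta_v(c)$ be the coefficient of $\ell_0^3$ in the value of $v$, which lies in $\Sym^3L\otimes(\det L)^3$.

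The number $\theta_v(c)$ does not depend on the entries $c_{ii}$. It is also unchanged if the frame is composed with an element of $\SL(L)$ that preserves $Z$ and acts trivially on $L/Z$. Translating $\ell_0$ replaces $c_{ij}$ by $c_{ij}+t_i+t_j$, so $\theta_v$ is a polynomial function of $\sum c_{ij}a_ia_j\in\Sym^2Z$. Take its cubic part, and apply the polarization of the adjugate of a symmetric $4\times4$ matrix. This defines a linear map
\[ \Theta\colon V^\circ\longrightarrow\Sym^3(\Sym^2Z^*)\longrightarrow\Sym^2Z/\langle a_1^2,\ldots,a_5^2\rangle\cong\sigma_{32}, \]
which is $\sym_5$-equivariant up to the sign character. We write $r_{ij}\in Z^*$ for the difference of the $i$th and $j$th coordinates.

\emph{The map $\Theta$ kills negligible vectors.} Suppose that $v$ is fixed by $\Sp(H_4\oplus H_5)$. Then its value depends only on the images of $\omega_1,\omega_2,\omega_3$, that is, on the three affine lines $c_i+\Q a_i\subset Z$ for $i\leq3$. The function $r_{45}$ is constant on these lines, with values $h_i=c_{i4}-c_{i5}$. If the $h_i$ are distinct, then the maps
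\[ w\longmapsto w+t+r_{45}(w)t',\qquad t,t'\in\langle a_1,a_2,a_3\rangle, \]
act transitively on triples of lines with the same directions and the same $h_i$. So $\theta_v$ is a polynomial in the differences $h_i-h_j$, which are the elements $r_{ij}r_{45}$ of $\Sym^2Z^*$. Every linear combination of these has rank at most two, hence zero adjugate. Thus $\Theta(v)=0$.

The representation $\sigma_{32}$ contains no line stable under $\sym_4$. By Lemma \ref{bdry}, $\Theta(x(12345))=0$ for every pure class $x$ which vanishes on $M_5$.

\emph{The value on $(\gamma^{(5)})^6$.} By \eqref{gammachain}, the polynomial $\theta$ attached to this class is a nonzero multiple of the determinant of the following six elements of $\wedge^2Z$:
\begin{align*}
&a_2\wedge a_1,&&a_3\wedge(a_1+a_2),&&a_4\wedge a_5,\\
&(c_2-c_1)\wedge a_1,&&(c_3-c_1)\wedge a_1+(c_3-c_2)\wedge a_2,&&(c_4-c_5)\wedge a_5.
\end{align*}
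We may normalize $c_{3j}=0$ for all $j$ and $c_{24}=0$. In the basis $a_1,a_2,a_4,a_5$ of $Z$, the determinant is then, up to sign,
\[ \det\begin{pmatrix}c_{14}&c_{25}&c_{15}\\c_{14}&0&c_{15}-c_{25}\\0&c_{25}&c_{15}-c_{14}\end{pmatrix}=c_{14}\,c_{25}\,(c_{14}+c_{25}-c_{15}). \]
This is $\pm(r_{12}r_{34})(r_{23}r_{45})(r_{12}r_{45})$. The basis of $Z$ dual to $r_{12},r_{23},r_{34},r_{45}$ consists of the partial sums of the $a_i$. In this basis the polarized adjugate has nonzero entries only in positions $(2,3)$ and $(3,2)$. So it is a nonzero multiple of $(a_1+a_2)(a_4+a_5)$. The linear form $r_{13}r_{42}$ is nonzero on this element and kills every $a_i^2$. Hence $\Theta$ does not vanish on the integral of $(\gamma^{(5)})^6$, and $\R_5^6(63333)$ is nonzero in cohomology.

By Proposition \ref{upper}, the proof of Theorem \ref{main} is complete. \qed

\section{Genus six and beyond}\label{six}

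\begin{proof}[Proof of Theorem \ref{higher}]
Let $A$ be the algebra of \S\ref{model} in genus $g$. We evaluate formal polynomials in the classes $\Delta_{ij},\psi_i,\kappa_i$ in $A^{\otimes_Bn}$, sending $\kappa_i$ to zero for $i>0$. The multiplication map sends $\Delta$ to $(2-2g)z=-\psi$. By the Frobenius identities, the evaluation is therefore compatible with products, and with pullback and pushforward along tautological maps.

We claim that it kills every relation $\FZ_{g,n,r}$. The relation is symmetric, so it suffices to pair it with $y^{\otimes n}$ for a generic even element $y=t+\ell+sz$. Here $\ell$ is a combination of the $\alpha^i$ and $\alpha_i$ with odd coefficients. Put $\theta=\frac12\int\ell^2$ and $\Gamma=\frac16\int\ell^3$. Since $\ell^4=0$, the generating function of these pairings is
\[ \exp\int\Phi(y,\psi)=(1+t)^{(g-1)/2}\exp\Big(-s(1+t)^{1/2}-\tfrac12\theta(1+t)^{-1/2}+\tfrac14\Gamma(1+t)^{-3/2}\Big). \]
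The monomial $t^ms^a\theta^b\Gamma^c$ contributes to $3r-n=2m-a+b+3c$. Its coefficient is a multiple of $\binom Nm$, where $N=(g-1+a-b-3c)/2$.

If $b+3c>g$ then $\theta^b\Gamma^c=0$, because each of its terms contains $b+3c$ of the $g$ odd coefficients of $\alpha^1,\ldots,\alpha^g$. If $b+3c\leq g$ then $N\geq-\frac12$. The hypothesis of Theorem \ref{fzthm} says that $N$ is an integer smaller than $m$, so $\binom Nm=0$. This proves the claim.

Now let $k=4g-4$, and consider the cross product of $k$ copies of the Gross--Schoen cycle, on $C_g^{3k}$. Its cohomology class lies in $H^k(M_g,H^{\otimes3k})$. This group vanishes, since $M_g$ has virtual cohomological dimension $4g-5$ \cite{Har}. On the other hand, the coefficients of its image in $A^{\otimes_B3k}$ include all products of $k$ generators of $B$. For $g\geq6$ we have $4g-4\leq\binom g3$, so the image is nonzero.
\end{proof}

\begin{rem}
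In genus five the powers of $\gamma$ of top weight stop in degree $\binom53=10$, well below the cohomological dimension $15$. So this argument says nothing about the five groups in Theorem \ref{main}(2). We also do not know whether the relation of Theorem \ref{higher} holds in the Chow ring.
\end{rem}

\end{document}
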